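\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\I}{\mathsf{I}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\one}{\bm{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{A spectral Ahlswede--Katona theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ahlswede and Katona (1978) proved that, among graphs with $n$ vertices and $m$ edges, the quasi-complete graph or the quasi-star has the most walks of length two. We solve the corresponding problem for the generating function of all walks, also known as the total Katz--Bonacich centrality. For all $n$ and $m$, and in the whole range of convergence, every extremal graph is one of three explicit graphs. Previously, the extremal graphs were known to be threshold graphs, and they had been identified only for special values of the parameter. As an application, for every graph $F$, the spectral radius of the join $F\vee H$ over all graphs $H$ of given order and size is maximized by one of the same three graphs.
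\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. Let $\mathcal G(n,m)$ be the set of graphs with $n$ vertices and $m$ edges. For a graph $G$, we denote its order by $|G|$, its adjacency matrix by $A=A(G)$ and its spectral radius by $\lambda(G)$. The neighborhood of a vertex $v$ is $N(v)$. The number of walks of length $j$ is $w_j(G)=\one^TA^j\one$, where $\one$ is the all-ones vector. The disjoint union and the join of two graphs are written $G\cup H$ and $G\vee H$, and $aK_1$ is the edgeless graph of order $a$.

\subsection{Counting walks for graphs with given order and size}

Write $m=\binom k2+b$ with $0\le b<k$. The {\it quasi-complete graph} $C_{n,m}$ consists of $K_k$, a vertex with $b$ neighbors in $K_k$ if $b>0$, and isolated vertices. The {\it quasi-star} $S_{n,m}$ is the complement of $C_{n,\binom n2-m}$.

\begin{theorem}[Ahlswede--Katona \cite{AK}, 1978]\label{thm-AK}
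The maximum of $w_2(G)$ over $\mathcal G(n,m)$ is attained by $C_{n,m}$ or $S_{n,m}$.
\end{theorem}

All extremal graphs in Theorem \ref{thm-AK} are described in \cite{AFNW}. To count walks of all lengths at once, we put, for real $x>\lambda(G)$,
\[ W_x(G):=\sum_{j\ge0}\frac{w_j(G)}{x^j}=\one^T(I-A/x)^{-1}\one . \]
This is the walk generating function of $G$; see \cite{CDS}. It is also the sum of the Katz--Bonacich centralities \cite{Katz} of the vertices, and so it measures the total equilibrium activity in the network game of Ballester, Calv\'o-Armengol and Zenou \cite{BCZ}. We call $x$ {\it admissible} for $(n,m)$ if $x>\lambda(G)$ for every $G\in\mathcal G(n,m)$. For other positive $x$, the series diverges for some graph of the class. The basic design problem for this game is the following.

\begin{problem}[see \cite{CCP,BBD}]\label{prob}
Given $n$, $m$ and an admissible $x$, which graphs in $\mathcal G(n,m)$ maximize $W_x$?
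\end{problem}

Belhaj, Bervoets and Dero\"{\i}an \cite{BBD} showed that the maximizers are threshold graphs, also called nested split graphs. This can leave exponentially many candidates. When $x$ is large enough in terms of $n$, a maximizer must also maximize $w_2$, so it is one of the graphs in \cite{AFNW}.

\subsection{Walks and the spectral radius}

The other end of the range of $x$ is governed by the spectral radius. Rowlinson \cite{Row} proved that $C_{n,m}$ is the unique graph of largest spectral radius in $\mathcal G(n,m)$. Hence the admissible values are $x>\lambda(C_{n,m})$, and $C_{n,m}$ solves Problem \ref{prob} when $x$ is close enough to this bound.

Intermediate values of $x$ arise when edges are embedded in a larger graph. In their spectral Erd\H{o}s--Rademacher theorem, Li, Lu and Peng \cite{LLP} measured an increment of the spectral radius by embedding a graph with $q$ edges in one part of a Tur\'an graph. Building on Ning and Zhai \cite{NZ}, they expanded $\lambda^2$ along the walks of length two from a vertex $u^*$ with the largest Perron entry, and then optimized the graph $H$ induced by $N(u^*)$. If $G=K_1\vee H$ has Perron vector $(p_u)$, their expansion reads
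\[ \lambda^2=|H|+\sum_{u\in V(H)}d_H(u)\frac{p_u}{p_{u^*}}=W_\lambda(H), \]
where $d_H$ is the degree in $H$. So Problem \ref{prob} asks for the largest possible contribution of the edges inside such a neighborhood.

Maximizing $\lambda(K_1\vee H)$ is equivalent to the problem of Brualdi and Solheid \cite{BS} on connected graphs of given order and size. After partial results, including \cite{CR,Bell,Dam}, it was settled recently.

\begin{theorem}[Stevanovi\'c \cite{Ste}, 2026]\label{thm-Ste}
If $H$ maximizes $\lambda(K_1\vee H)$ over $\mathcal G(n,m)$, then $H=C_{n,m}$ or $H=K_{1,m}\cup(n-m-1)K_1$.
\end{theorem}

For each pair $(n,m)$, Theorem \ref{thm-Ste} answers Problem \ref{prob} at the single value $x=\max_H\lambda(K_1\vee H)$. To our knowledge, the problem has remained open for general $x$. In this paper, we solve it for all $n$, $m$ and $x$. The solution requires a graph that is different from the quasi-complete graph and the quasi-star.

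\section{Main results}

\subsection{Three extremal graphs}

Let $1\le m\le\binom n2$. We call a positive integer $r$ {\it feasible} if $\binom r2\le m\le\binom r2+r(n-r)$. For such $r$, write $m-\binom r2=ra+b$ with $0\le b<r$. Let $B_{n,m,r}\in\mathcal G(n,m)$ consist of $K_r\vee aK_1$, a vertex with $b$ neighbors in $K_r$ if $b>0$, and isolated vertices. The feasible integers are consecutive, and the largest one gives $C_{n,m}$. We denote by $B_{n,m}$ the graph given by the {\it smallest} feasible $r$.

If $m<\binom n2$, write $m=\binom r2+r(n-r)+t$ with $r\ge0$ and $0\le t\le n-r-2$. Then
\[ S_{n,m}=K_r\vee\bigl(K_{1,t}\cup(n-r-t-1)K_1\bigr). \]
If $t=3$, let $S^*_{n,m}=K_r\vee\bigl(K_3\cup(n-r-3)K_1\bigr)$. In all other cases, let $S^*_{n,m}=S_{n,m}$. For $m=0$, all these symbols denote $nK_1$.

\begin{theorem}\label{thm-main}
Let $0\le m\le\binom n2$, and let $x$ be admissible for $(n,m)$. If $G\in\mathcal G(n,m)$, then
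\[ W_x(G)\le\max\bigl\{W_x(C_{n,m}),\,W_x(B_{n,m}),\,W_x(S^*_{n,m})\bigr\}, \]
and equality holds only if $G$ is one of these three graphs.
\end{theorem}

The three values are explicit rational functions of $x$; see Lemma \ref{lem-rec}. For $m\le n-1$, only the quasi-complete graph and the star remain. Theorem \ref{thm-main} has the following spectral consequence.

\begin{corollary}\label{cor}
Let $F$ be any graph with at least one vertex. If $H$ maximizes $\lambda(F\vee H)$ over $\mathcal G(n,m)$, then $H$ is $C_{n,m}$, $B_{n,m}$ or $S^*_{n,m}$.
\end{corollary}

In particular, suppose that $q$ edges are added to a complete multipartite graph so that the spectral radius is as large as possible. Then each part induces one of these three graphs. No condition on $q$ or on the order is needed.

In Section \ref{sec-lem}, we prove the lemmas and sketch the argument. Section \ref{sec-proof} contains the proofs of Theorem \ref{thm-main} and Corollary \ref{cor}, and Section \ref{sec-con} lists two further problems. Our proof resembles that of \cite{LLP} in working at a vertex with the largest entry, optimizing its neighborhood by moving edges, and testing the surviving graphs against a reference graph. Here the Perron vector is replaced by the vector of walk counts, which allows us to repeat the first step inside the neighborhood. The proof uses neither Theorem \ref{thm-AK} nor Theorem \ref{thm-Ste}.

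\subsection{Remarks on Theorem \ref{thm-main}}

All three graphs can be needed for a single pair $(n,m)$. For $(n,m)=(14,21)$, they are
\[ C=K_7\cup7K_1,\qquad B=(K_2\vee10K_1)\cup2K_1,\qquad S^*=K_1\vee(K_{1,8}\cup4K_1). \]
Let $x_1\approx26.8$ be the largest root of $x^4-21x^3-154x^2-64x+320$. Comparing the three values shows that the unique maximizer is $C$ for $6<x<20$, is $B$ for $20<x<x_1$, and is $S^*$ for $x>x_1$. Here $B$ maximizes neither $\lambda$ nor $w_2$, so it cannot be detected from either end of the range.

The triangle in $S^*_{n,m}$ is also needed. Indeed,
\begin{equation}\label{eq-tri}
W_x(K_3\cup K_1)-W_x(K_{1,3})=\frac{6}{(x-2)(x^2-3)}>0 .
\end{equation}
For $(n,m)=(9,11)$, the values of $w_2$ on $C_{n,m}$, $B_{n,m}$ and $S^*_{n,m}$ are $90$, $92$ and $96$. So $K_1\vee(K_3\cup5K_1)$ is the unique maximizer for large $x$.

For $F=K_1$, the list in Theorem \ref{thm-Ste} is sharper than that in Corollary \ref{cor}, and we do not reprove it.

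\section{Lemmas and outline of the proof}\label{sec-lem}

From now on, $x>0$ is fixed, and we put $M=x(x+1)$ and $\eps=1/M$. A graph $G\in\mathcal G(n,m)$ is {\it extremal} if $x$ is admissible for $(n,m)$ and $G$ maximizes $W_x$. For a graph $G$ with $\lambda(G)<x$, let
\[ f(G)=W_x(G)-|G|,\qquad T(G)=x+W_x(G),\qquad \bm y=\bm y(G)=(I-A/x)^{-1}\one . \]
Isolated vertices do not affect $f$. The entries of $\bm y$ are positive and do not decrease when edges are added. If $\xi\ne0$ and $I-A/\xi$ is positive definite, then completing the square gives
\begin{equation}\label{eq-var}
\one^T(I-A/\xi)^{-1}\one-|G|=\max_{\bm z}\Bigl\{\frac{\bm z^TA\bm z}{\xi}-\|\bm z-\one\|^2\Bigr\},
\end{equation}
and the only maximizer is $\bm z=(I-A/\xi)^{-1}\one$.

The first lemma is a form of the classical formula for the walk generating function of a join; see \cite{CDS}.

\begin{lemma}\label{lem-rec}
We have $T(H\cup K_1)=T(H)+1$. If $\lambda(K_1\vee H)<x$, then
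\[ \frac1{T(K_1\vee H)}=\frac1{T(H)}-\frac1M. \]
\end{lemma}

\begin{proof}
The first formula is clear. Let $G=K_1\vee H$, let $y_0$ be the entry of $\bm y(G)$ at the new vertex, and put $c=1+y_0/x$. The restriction of $\bm y(G)$ to $H$ is $c\,\bm y(H)$, and $xy_0=x+cW_x(H)$. Thus $T(G)=x+y_0+cW_x(H)$ equals both $cT(H)$ and $(x+1)y_0$. It follows that $T(G)=(1+T(G)/M)\,T(H)$.
\end{proof}

The next lemma is the threshold property of \cite{BBD}. Its proof is the edge shift of \cite{WXH} that was used in \cite{LLP}.

\begin{lemma}\label{lem-peel}
If $G$ is extremal and $|G|\ge2$, then $G=H\cup K_1$ or $G=K_1\vee H$, where $H$ is extremal.
\end{lemma}

\begin{proof}
Let $u^*$ have the largest entry in $\bm y=\bm y(G)$. Suppose that $vw$ is an edge with $v,w\ne u^*$ and $w\notin N(u^*)$. Let $G'=G-vw+u^*w$. Then $\bm y^TA(G')\bm y\ge\bm y^TA(G)\bm y$. Moreover, $\bm y\ne\bm y(G')$, since $A(G')\bm y$ and $A(G)\bm y$ differ at $u^*$. By (\ref{eq-var}), we get $f(G')>f(G)$, a contradiction. So $u^*$ is adjacent to every other non-isolated vertex, and $G$ has an isolated vertex or a dominating vertex. Deleting this vertex leaves an extremal graph by Lemma \ref{lem-rec}.
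\end{proof}

We describe graphs by words, read from left to right. The letter $\I$ adds an isolated vertex and the letter $\D$ adds a dominating vertex. The first letter can be changed without changing the graph. For a word $\omega$, let $[\pi]$ be the number of occurrences of the pattern $\pi$ as a subsequence of $\omega$. The graph of $\omega$ has $\binom{[\D]}2+[\I\D]$ edges.

We also allow nonnegative real exponents, and let words act on positive numbers, from left to right, by
\[ \I^a(\alpha)=\alpha+a,\qquad \D^a(\alpha)=\frac{M\alpha}{M-a\alpha}. \]
The value is $\infty$ as soon as a denominator is not positive. Where they are finite, these maps are convex and strictly increasing. By Lemma \ref{lem-rec}, a graph $G$ with word $\omega$ and $\lambda(G)<x$ has $T(G)=\omega(x)$. For example,
\[ T(K_k)=\frac M{x+1-k},\qquad f(K_k)=\frac{k(k-1)}{x+1-k},\qquad f(K_{1,t})=\frac{t(2x+t+1)}{x^2-t}. \]
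For real $r>0$ and $\ell\ge0$, with $m=\binom r2+r\ell$, we define
\begin{equation}\label{eq-E}
E(r,\ell):=(\I^\ell\D^r)(x)-x-r-\ell=\frac{2mx+r\ell(r+\ell)}{M-r(x+\ell)},
\end{equation}
again with the value $\infty$ if the denominator is not positive.

To compare words, we use the linear maps $\I^a:(p,q)\mapsto(p+aq,q)$ and $\D^a:(p,q)\mapsto(p,q-\eps ap)$. Given $\alpha,\zeta>0$, let $(p,q)$ be the image of $(\alpha,1)$ under $\omega$, and put
\[ \br\omega=p-\zeta q,\qquad \theta=\alpha\zeta/M. \]
If $\omega(\alpha)$ is finite, then $q>0$ and $\omega(\alpha)=p/q$. In this case, $\br\omega$ has the sign of $\omega(\alpha)-\zeta$.

\begin{lemma}\label{lem-id}
The following identities hold for nonnegative exponents, where $s=i+j>0$:
\begin{align}
\br{\I^{gj/s}\D^s\I^{gi/s}}-\br{\D^i\I^g\D^j}&=\eps ijg\,(\theta-g/s),\label{id1}\\
\br{\I\D^c\I^b\D\I^{c-b}}-\br{\D^{c-b}\I\D^b\I^c\D}&=\eps(c-b)(b+c+1-\eps bc)(\theta-1),\label{id2}\\
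\br{\I\D^{b+2}\I}-\br{\D\I\D^b\I\D}&=\eps\bigl((2b+2-\eps b)\theta-2+\eps b(\zeta-\alpha)\bigr),\label{id3}\\
\br{\I^j\D\I^e\D\I^j}-\br{\D\I^{2j+e}\D}&=\eps j\bigl(2\theta-2(j+e)+\eps e(\alpha+j-\zeta)\bigr).\label{id4}
\end{align}
Identity (\ref{id2}) also holds with both words reversed. In each identity, the two words have the same values of $[\I]$, $[\D]$ and $[\I\D]$.
\end{lemma}

\begin{proof}
Expanding the product of the linear maps gives
\[ \br\omega=\alpha P_{\D\I}+P_\I+\theta P_\D-\zeta P_{\I\D}, \]
where
\[ P_{\D\I}=1-\eps[\D\I]+\eps^2[\D\I\D\I]-\cdots,\qquad P_\I=[\I]-\eps[\I\D\I]+\eps^2[\I\D\I\D\I]-\cdots, \]
and $P_{\I\D}$, $P_\D$ are obtained by interchanging the letters. The table gives each of these quantities for the first word minus the same quantity for the second word. We write $\Lambda=\eps(c-b)(b+c+1-\eps bc)$.
\begin{center}
\begin{tabular}{cccc}
\toprule
 & $P_{\D\I}$ and $P_{\I\D}$ & $P_\I$ & $P_\D$\\
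\midrule
(\ref{id1}) & $0$ & $-\eps ijg^2/s$ & $\eps ijg$\\
(\ref{id2}) & $0$ & $-\Lambda$ & $\Lambda$\\
(\ref{id3}) & $-\eps^2b$ & $-2\eps$ & $2\eps(b+1)-\eps^2b$\\
(\ref{id4}) & $\eps^2je$ & $-2\eps j(j+e)+\eps^2j^2e$ & $2\eps j$\\
\bottomrule
\end{tabular}
\end{center}
The identities follow. Reversal fixes $P_\I$ and $P_\D$, and exchanges $P_{\D\I}$ with $P_{\I\D}$. The last assertion is a direct count.
\end{proof}

Identity (\ref{id2}) and the case $g=s$ of (\ref{id1}) transpose a part of the staircase in the adjacency matrix. Such moves preserve $w_2$; compare \cite{AK,AFNW}. For $W_x$, they give strict inequalities. A {\it factor} of a word is a string of consecutive letters.

\begin{lemma}\label{lem-fac}
(a) No word of an extremal graph has a factor $\D^i\I^g\D^j$ with $i,j\ge1$ and $2\le g\le i+j$.

(b) No word of an extremal graph has a factor $\D^a\I\D^b\I^c\D$, or its reverse, with $a\ge1$, $b\ge0$ and $1\le c\le a+b$.

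(c) If $m=\binom r2+r\ell$ and $\lambda(B_{n,m,r})<x$, then $f(B_{n,m,r})\le E(r,\ell)$.
\end{lemma}

\begin{proof}
For a factor $\omega$ with at least two letters, let $\alpha$ and $\zeta$ be the values of $T$ before and after it. Then $\br\omega=0$, $\alpha\ge x$ and $\zeta\ge\alpha+2$, so $\theta>1$. If $\omega$ is the second word in an identity whose right side is positive, and the first word has integer exponents, then substituting the first word gives a better graph of the same order and size.

For (a), shorten the factor so that $g=i+j$, and use (\ref{id1}). For (b), the cases $b=0$ and $2\le c\le b$ follow from (a). Otherwise, use (\ref{id3}) if $c=1$ and (\ref{id2}) if $c>b$. The right sides are positive, because the graph contains $K_{b+1}$ and hence $\eps b<1$. For (c), note that $B_{n,m,r}$ has the word $\I^a\D^{r-b}\I\D^b$ up to isolated vertices, and apply (\ref{id1}) with $g=1$.
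\end{proof}

Next we estimate the two reference graphs. For $m\ge1$, let $d(m)$ be the positive root of
\[ (d+1)\bigl(d+\tfrac12\bigr)=2m . \]

\begin{lemma}\label{lem-ref}
Let $x$ be admissible for $(n,m)$.

(a) If $m\ge1$, then $x>d(m)$ and $f(C_{n,m})\ge\dfrac{2m}{x-d(m)}$.

(b) If $\bar m=\binom n2-m\ge1$, then $\dfrac M{T(S_{n,m})}\le x+1-n+\dfrac{2\bar m}{x+1+d(\bar m)}$.
\end{lemma}

\begin{proof}
(a) Write $m=\binom k2+b$ with $0\le b<k$, and put $d=d(m)$ and $s=d-k+1$. We claim that $b^2\ge kds$. This is trivial for $s\le0$. For $s>0$, we have
\[ b=ks+\tfrac14(k-s+2s^2)\ge ks+\tfrac d4, \]
and the claim follows from the AM--GM inequality.

Let $\bm z$ be $1$ on $K_k$, $b/d$ at the extra vertex and $0$ elsewhere. Then $\bm z^TA\bm z-d\|\bm z\|^2=(b^2-kds)/d\ge0$, so $x>\lambda(C_{n,m})\ge d$. Now let $\bm z$ be $\xi/(\xi-d)$ on $K_k$, $1+b/(\xi-d)$ at the extra vertex and $1$ elsewhere. Then
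\begin{equation}\label{eq-test}
\frac{\bm z^TA\bm z}\xi-\|\bm z-\one\|^2=\frac{2m}{\xi-d}+\frac{b^2-kds}{(\xi-d)^2}\ge\frac{2m}{\xi-d}.
\end{equation}
Taking $\xi=x$ in (\ref{eq-var}) proves (a).

(b) Let $A$, $\bm y$ and $T$ belong to $S_{n,m}$, and let $\bar A$ be the adjacency matrix of its complement $C_{n,\bar m}$. The matrix $(x+1)I+\bar A=xI-A+\one\one^T$ is positive definite and maps $\bm y$ to $T\one$. Thus, for $\xi=-x-1$, we have
\[ \one^T(I-\bar A/\xi)^{-1}\one=(x+1)\frac{T-x}{T}=x+1-\frac MT. \]
It remains to apply (\ref{eq-var}) and (\ref{eq-test}) to $C_{n,\bar m}$ with this $\xi$.
\end{proof}

\begin{lemma}\label{lem-far}
Let $G$ be extremal with $m$ edges. Suppose that $f(G)\le E(r,\ell)$, where $r\ge1$ and $\ell>1$ are real and $m=\binom r2+r\ell$. Put $d=d(m)$ and $h=r+\ell-d-1$.

(a) If $h>0$ and $d':=d-\frac{d+1}{2h}>0$, then $d'(d'+1)(x+\ell)^2\le\ell(\ell-1)M$.

(b) If $\ell(\ell-1)\ge\frac72(r+\ell)-5$, then $(m-1)(x+\ell)^2\le\ell(\ell-1)M$.
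\end{lemma}

\begin{proof}
(a) Let $R=x+\ell$ and $v=r+\ell$. Since $f(G)\ge f(C_{n,m})$, Lemma \ref{lem-ref}(a) gives
\[ 2m(M-rR)\le(x-d)(2mx+r\ell v). \]
This also holds when $E(r,\ell)=\infty$. Using $2m=r(v+\ell-1)$, we can rewrite it as
\[ R(dv-2m)\le x(\ell-1)h. \]
Since $dv-2m=dh-\frac{d+1}2=d'h$, we get $d'R\le x(\ell-1)$. Adding $R$ gives $(d'+1)R\le(x+1)\ell$. The product of these two inequalities is (a).

(b) We have $2m=v(v-1)-\ell(\ell-1)\le(v-2)(v-\frac52)$ and $v>2$, so $h\ge2$. Hence $d'\ge\frac{3d-1}4>0$, and
\[ d'(d'+1)\ge\frac{(3d-1)(3d+3)}{16}=m-1+\frac{(d-3)^2}{16}.\qedhere \]
\end{proof}

We prove Theorem \ref{thm-main} by induction on $n$. By Lemma \ref{lem-peel}, it is enough to examine the graphs obtained by adding an isolated or a dominating vertex to one of the three candidates. There are four steps.

\begin{itemize}
\item[$\spadesuit$] If $B_{n,m,r}$ is extremal, then it is $B_{n,m}$ or $C_{n,m}$. Otherwise, the comparison with $C_{n,m}$ forces $x$ to be so large that $B_{n,m,r-1}$ is better; see Claim 1.
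\item[$\heartsuit$] Adding an isolated vertex to $S^*_{n-1,m}$ gives no new extremal graph. This uses convexity and the same comparison; see Claim 2.
\item[$\clubsuit$] Adding a dominating vertex to $B_{n-1,t}$ gives no new extremal graph. This follows from Lemma \ref{lem-id}; see Claim 3.
\item[$\diamondsuit$] Adding a dominating vertex to $C_{n-1,t}$ gives no new extremal graph. If $C_{n-1,t}$ is at least as good as the quasi-star, then $x$ is so small that moving pendant edges into the clique is an improvement; see Claim 4.
\end{itemize}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-main}}]
Let $G\in\mathcal G(n,m)$ be extremal. We say that $G$ is {\it listed} if it is $C_{n,m}$, $B_{n,m}$ or $S^*_{n,m}$, and we show by induction on $n$ that $G$ is listed. We may assume that $m\ge1$. Put $\nu=n-1$. By (\ref{eq-tri}) and Lemma \ref{lem-rec}, an extremal quasi-star is listed.

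\medskip
{\bf Claim 1.} If $G=B_{n,m,r}$ for some feasible $r$, then $G$ is listed.

\begin{proof}
Suppose not. Then $s:=r-1\ge1$ is also feasible. Write $m=\binom r2+r\ell$. If $\ell\le2$, then $G=C_{n,m}$. If $2<\ell\le r+2$, write $\ell=c+1+a/r$ with integers $1\le a,c\le r$. Then $G$ has a word beginning with $\D\I^c\D^{r-a}\I\D^a$, contrary to Lemma \ref{lem-fac}(b). Thus $\ell>r+2$.

Let $R=x+\ell$ and $E=E(r,\ell)$. By Lemma \ref{lem-fac}(c), we have $f(G)\le E$. We first show that
\begin{equation}\label{eq-far}
mR^2\le\ell^2M.
\end{equation}
The condition in Lemma \ref{lem-far}(b) is $\ell(\ell-\frac92)\ge\frac72r-5$. It holds when $r\ge4$, when $r=3$ and $\ell\ge\frac{17}3$, and when $r=2$ and $\ell\ge5$. In these cases, (\ref{eq-far}) follows because $\ell\le m$. As $r\ell$ is an integer, only $(r,\ell,m)=(2,\frac92,10)$ and $(3,\frac{16}3,19)$ remain. There we have $d'>2.39$ and $d'>3.7$, respectively. So $d'(d'+1)>m(\ell-1)/\ell$, and Lemma \ref{lem-far}(a) gives (\ref{eq-far}). In particular, $rR<M$ and $E$ is finite.

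Now let $\ell'=1+r\ell/s$, so that $m=\binom s2+s\ell'$. Write $\ell'=a+b/s$ with integers $a$ and $0\le b<s$. We use brackets with $\alpha=x+a$ and $\zeta=\alpha+s+1+E$. Then $f(B_{n,m,s})-E$ has the sign of $\br{\D^{s-b}\I\D^b}$. By (\ref{eq-E}),
\begin{align*}
M\br{\I^{b/s}\D^s\I^{1-b/s}}
&=2mx+s\ell'(s+\ell')-E\bigl(M-s(x+\ell')\bigr)\\
&=rs+r\ell+\frac{r\ell^2}s-(x-s)E\\
&=\frac{r\ell}s\cdot\frac{\ell M-sR^2-(s+\ell)R}{M-rR}.
\end{align*}
Since $x>s$, we have $s+\ell\le R$. Also, (\ref{eq-far}) gives $\ell M-rR^2\ge\frac{rs}{2\ell}R^2$. Therefore
\[ M\br{\I^{b/s}\D^s\I^{1-b/s}}\ge\frac{r^2R^2}{2(M-rR)}. \]
Moreover, $a-\ell\le(s+\ell)/s\le R/s$, which yields
\[ \alpha\le\frac rsR,\qquad \zeta=\frac{MR}{M-rR}+a-\ell\le\frac rs\cdot\frac{MR}{M-rR}. \]
By (\ref{id1}) and $b(s-b)\le s^2/4$, we obtain
\[ M\br{\D^{s-b}\I\D^b}\ge\frac{r^2R^2}{2(M-rR)}-\frac{s^2}4\theta\ge\frac{r^2R^2}{4(M-rR)}>0. \]
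Hence $f(B_{n,m,s})>E\ge f(G)$, a contradiction.
\end{proof}

{\bf Claim 2.} If $G=S^*_{\nu,m}\cup K_1$, then $G$ is listed.

\begin{proof}
Suppose not. By Claim 1, $G$ is not of the form $B_{n,m,r}$. In particular, $S^*_{\nu,m}$ is not complete, so $G=(K_r\vee X)\cup K_1$, where $X$ has $\ell$ vertices and $t$ edges. Either $X=K_{1,t}\cup gK_1$ with $g\ge1$, or $X=K_3\cup gK_1$ with $g\ge2$. We call these the star case and the triangle case.

If $r=0$, $t=0$ or $g=1$, then $G$ is of the form $B_{n,m,r'}$. So $r,t\ge1$ and $g\ge2$. The word of $G$ is $\I^t\D\I^g\D^r\I$ or $\D^3\I^g\D^r\I$. By Lemma \ref{lem-fac}(a), we have $g\ge r+2$ in the star case and $g\ge r+4$ in the triangle case.

\medskip
{\bf Case 1.} $r\le t$ in the star case, or $r\le2$ in the triangle case.

If $X_i$ has $\ell-i$ vertices and $t+ri$ edges, where $i\ge-1$, then $G_i=(K_r\vee X_i)\cup(i+1)K_1$ lies in $\mathcal G(n,m)$, and
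\[ T(G_i)=\D^r\bigl(x+\ell-i+f(X_i)\bigr)+i+1. \]
It suffices to find $i\ge1$ and graphs $X_{-1},X_i$ such that
\begin{equation}\label{eq-conv}
(i+1)f(X)<if(X_{-1})+f(X_i).
\end{equation}
Indeed, $\D^r$ is convex and increasing, so (\ref{eq-conv}) implies $(i+1)T(G)<iT(G_{-1})+T(G_i)$, which is impossible.

In the star case, take $i=1$ and the stars $K_{1,t-r}$ and $K_{1,t+r}$, completed by isolated vertices. They fit because $g\ge r+2$. Then (\ref{eq-conv}) holds, since $f(K_{1,t})$ is strictly convex in $t\in[0,x^2)$.

In the triangle case, take $i=2/r$ and the graphs $K_{1,3-r}$ and $K_4^-$, where $K_4^-$ is $K_4$ minus an edge. The vectors $(w_1,\dots,w_4)$ of $K_3$, $K_2$, $K_{1,2}$ and $K_4^-$ are
\[ (6,12,24,48),\qquad(2,2,2,2),\qquad(4,6,8,12),\qquad(10,26,66,170). \]
For $j\ge4$, we have $w_j(K_4^-)\ge170\cdot2^{j-4}>3w_j(K_3)$. So (\ref{eq-conv}) follows term by term, with strict inequality for every $j\ge2$.

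\medskip
{\bf Case 2.} $r\ge t+1$ in the star case, or $r\ge3$ in the triangle case.

Now $r\ge2$, $t\le r$ and $\ell\ge r+t+3\ge6$. In the triangle case, $\ell\ge10$. Since $m\ge\binom{r+3}2$, we have $x>r+2$. Put $\varphi=f(X)$. We claim that
\[ \varphi\le\frac{t(2x+\ell)}{M-t}. \]
In the star case, this is equivalent to $g(x^2-t)\ge x(2x+t+1)$, which holds as $g\ge4$ and $x>t+3$. In the triangle case, it is equivalent to $(\ell-6)x\ge2\ell-6$, which holds as $\ell\ge10$ and $x>4$.

Choose $\tau\in(0,1)$ with $\binom\tau2+\tau(\ell-\tau)=t$. Then $\tau(\ell-\tau)\ge t$, so (\ref{eq-E}) gives $\varphi\le E(\tau,\ell-\tau)$. Applying $\D^r$, we get $f(G)\le E(r+\tau,\ell-\tau)$. This pair of parameters corresponds to $m$ edges. Using $r\le\ell-t-3$, we also have
\[ (\ell-\tau)(\ell-\tau-1)=\ell(\ell-1)-2t\ge\tfrac72(r+\ell)-5. \]
So Lemma \ref{lem-far}(b) applies. Put $R=x+\ell$ and $Z=R^2/M$. Since $\ell(\ell-1)/(x+\ell)^2$ increases with $\ell$, we obtain $(m-1)Z\le\ell(\ell-1)$. Hence
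\begin{equation}\label{eq-Z}
rZ\le\frac{\ell(\ell-1)}{\ell+(r-1)/2}<\ell-1.
\end{equation}
On the other hand, $R^2\ge4(x+1)(\ell-1)$ gives $Z\ge4(\ell-1)/x$, and therefore $x\ge4r$. We shall also use $Z-1\ge(2\ell-1)/x$.

We compare $G$ with the graph in $\mathcal G(n,m)$ whose word is $\I^\ell\D^{r-t}\I\D^t$. Let $(p,q)$ be the image of $(R+\varphi,1)$ under $\D^r\I$, and let $(p',q')$ be the image of $(R,1)$ under $\D^{r-t}\I\D^t$. With $q_1=1-\eps(r-t)R>0$, extremality gives
\[ 0\ge p'q-pq'=-\varphi+\eps t(Rq+q_1p). \]
Since $p>R+\varphi$ and $\eps rR<1$, it follows that
\[ \frac{M\varphi}t>2R+\varphi-\eps(2r-t)R(R+\varphi)>2R-(2r-t)Z-\varphi. \]
Equivalently,
\begin{equation}\label{eq-eta}
\eta:=\frac{M\varphi}t+\varphi-2x-t-3>2(\ell-rZ)-3+t(Z-1).
\end{equation}
In the star case, $x\ge4(t+1)$ implies
\[ \eta=\frac{(5t+1)x+2t^2+4t}{x^2-t}\le\frac{7t}x,\qquad\text{while}\qquad Z-1\ge\frac{11}x. \]
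In the triangle case, $\eta=18/(x-2)\le36/x$, while $Z-1\ge19/x$. In both cases $\eta\le\frac23t(Z-1)$, so (\ref{eq-eta}) yields
\begin{equation}\label{eq-last}
2(\ell-rZ)+\tfrac13(Z-1)<3.
\end{equation}
If $r\ge3$, then (\ref{eq-Z}) gives $\ell-rZ\ge\frac{2\ell}{\ell+1}>\frac32$, contrary to (\ref{eq-last}). If $r=2$, then (\ref{eq-Z}) gives $\ell-2Z\ge\frac{3\ell}{2\ell+1}>\frac43$, so $Z<2$ by (\ref{eq-last}). But then $\ell-2Z>2$, again contrary to (\ref{eq-last}).
\end{proof}

{\bf Claim 3.} If $G=K_1\vee H$ with $H=B_{\nu,t}$ and $t\ge1$, then $G$ is listed.

\begin{proof}
Let $r$ be the smallest feasible integer for $(\nu,t)$, and write $t-\binom r2=r\ell=ra+b$ with $0\le b<r$. If $r=1$, then $G$ is a quasi-star. So let $r\ge2$, and let $g$ be the number of isolated vertices of $H$. If $g=0$, or if $g=1$ and $b=0$, then $G=B_{n,m,r+1}$ and Claim 1 applies. If $g=1$ and $b>0$, then the word of $G$ ends with $\D\I\D^b\I\D$, contrary to Lemma \ref{lem-fac}(b). It remains to exclude $g\ge2$.

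Let $h=r(\nu-r-\ell)\ge rg$ and $t'=\nu-r-h$. The minimality of $r$ gives $t'\ge1$, and $S_{\nu,t}$ has the word $\I^{t'}\D\I^h\D^{r-1}$. Take $\alpha=x+t'$ and $\zeta=T(S_{\nu,t})$, and let $\omega=\I^{h-h/r}\D^r\I^{h/r}$. By Lemma \ref{lem-fac}(c) and the extremality of $H$,
\[ \omega(\alpha)=x+\nu+E(r,\ell)\ge T(H)\ge\zeta. \]
Hence $\br\omega\ge0$. This is also true if $\omega(\alpha)=\infty$, because then $q\le0$ and $\br\omega=x+\ell-(\zeta-h/r)q>0$. Now (\ref{id1}) gives
\[ \frac{(x+t')\,T(S_{\nu,t})}M\ge\frac hr\ge g. \]

The word of $G$ ends with the factor $\D\I^g\D$. Redefine $\alpha$ and $\zeta$ as the values of $T$ before and after this factor. Then $\alpha\ge x+\nu-g-1\ge x+t'>2$ and $\zeta=T(G)>T(S_{\nu,t})$, so $\theta>g$. Write $g=2j+e$ with $e\in\{0,1\}$. The right side of (\ref{id4}) is at least
\[ \eps j\bigl(2\theta-g-1-\theta/\alpha\bigr)>\eps j\bigl(g/2-1\bigr)\ge0. \]
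Thus, replacing the factor by $\I^j\D\I^e\D\I^j$ improves $G$, a contradiction.
\end{proof}

{\bf Claim 4.} If $G=K_1\vee H$ with $H=C_{\nu,t}$, then $G$ is listed.

\begin{proof}
Suppose not. Write $t=\binom k2+b$ with $0\le b<k$, and put $a=k-b$ and $c=\nu-k-1$. If $c\le0$, then $G=C_{n,m}$. If $c\ge1$ and $t\le3$, then $G=S^*_{n,m}$. So $c\ge1$, $t\ge4$ and $k\ge3$. The word of $G$ is $\D^a\I\D^b\I^c\D$, and Lemma \ref{lem-fac}(b) gives $c\ge k+1$, that is, $\nu\ge2k+2$.

Let $H'$ be any graph with $\nu-\Delta$ vertices and $t+\Delta$ edges, where $\Delta\ge1$. Put $\delta=f(H')-f(H)$, $T_1=T(H)$ and $T_2=T(H')=T_1-\Delta+\delta$. The graph $(K_1\vee H')\cup\Delta K_1$ lies in $\mathcal G(n,m)$, so
\[ \Delta\le\D(T_1)-\D(T_2)=\frac{\Delta-\delta}{(1-\eps T_1)(1-\eps T_2)}. \]
Consequently,
\begin{equation}\label{eq-grow}
\delta<\Delta\qquad\text{and}\qquad M\delta/\Delta\le T_1+T_2-\eps T_1T_2.
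\end{equation}

First take $H'=K_{k+1}\cup(c-a)K_1$ and $\Delta=a$. As $K_1\vee H'$ contains $K_{k+2}$, we have $u:=x-k>1$. We compute $\delta$ with two vectors, in the manner of Rowlinson \cite{Row}. Let $A,\bm y$ belong to $C_{k+1,t}$, and let $A',\bm y'$ belong to $K_{k+1}$. The resolvent identity gives $\delta=\bm y^T(A'-A)\bm y'/x$, and $\bm y'=(x/u)\one$. The entries of $\bm y$ are at least $x/(u+1)$ on $K_k$, and at least $1+b/(u+1)$ at the remaining vertex. Hence
\begin{equation}\label{eq-delta}
\frac\delta a\ge\frac{2u+k+1+b}{u(u+1)}.
\end{equation}
Since $\delta<a$, we get
\begin{equation}\label{eq-u}
u(u-1)>k+1+b.
\end{equation}
Put $Y=\frac M{u(u+1)}$, so that $T(K_k)=uY$ and $T(K_{k+1})=(u+1)Y$. Then $T_1+T_2\le2(u+1)Y+2c-a$ and $\eps T_1T_2\ge Y$. By (\ref{eq-grow}) and (\ref{eq-delta}), we obtain $(k+b)Y\le2c-a$. In other words,
\begin{equation}\label{eq-nu}
\nu\ge2k+1+\frac{k+b}2\,\gamma,\qquad\text{where }\ \gamma:=Y-1=\frac{k(2u+k+1)}{u(u+1)}.
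\end{equation}

Next we bound $\varphi=f(H)$ from above. Put $\beta=b/k$, and define $\kappa\in[k,k+1)$ by $\kappa(\kappa-1)=2t$. Since $(k+\beta)(k-1+\beta)=2t-\beta(1-\beta)$, we have $k+\beta\le\kappa\le k+\beta+\frac1{10}$. Also,
\[ w_2(H)=2t(k-1)+b(b+1)\le2t(k-1+\beta)\le2t(\kappa-1). \]
The degrees in a closed neighborhood of $H$ sum to at most $2t$. As in Stanley's bound \cite{Sta}, this gives $w_{j+2}+w_{j+1}\le2tw_j$ in $H$. Multiplying by $x^{-j}$ and summing over $j\ge1$, we get
\[ (M-2t)\varphi\le2t(x+1)+w_2(H)\le2t(x+\kappa). \]
Define $\mu$ by $\varphi=2t/(x-\mu)$. Since $M-2t=(x+\kappa)(x+1-\kappa)$ and $\varphi\ge2t/x$,
\begin{equation}\label{eq-mu}
0\le\mu\le\kappa-1\le k+\beta-\tfrac9{10}.
\end{equation}

{\bf Case 1.} $t\ge\nu$.

Since $\nu\ge2k+2$, we have $k\ge5$, $\nu\ge12$ and $2t<\nu^2/4$. Put
\[ \bar m=\binom\nu2-t,\qquad \rho=\nu-1-d(\bar m),\qquad \bar\varphi=\frac{2\bar m}{x+\nu-\rho}. \]
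As $H$ is extremal, $T(H)\ge T(S_{\nu,t})$. So Lemma \ref{lem-ref}(b) gives
\[ (x+\nu+\varphi)(x+1-\nu+\bar\varphi)\ge M. \]
Using $\nu(\nu-1)=\varphi(x-\mu)+\bar\varphi(x+\nu-\rho)$, we can rewrite this as $\bar\varphi(\rho+\varphi)\ge\varphi(\nu-1-\mu)$. By (\ref{eq-mu}), we have $(\nu-1-\mu)(\nu+\mu)\ge2\bar m$. Hence $(\rho+\varphi)(\nu+\mu)\ge\varphi(x+\nu-\rho)$, that is,
\begin{equation}\label{eq-rho}
\rho(\nu+\mu+\varphi)\ge2t=\rho\bigl(2\nu-\rho-\tfrac12\bigr)-\tfrac\nu2.
\end{equation}
The equality here is the definition of $d(\bar m)$. In particular, $\rho>0$. The last expression increases for $\rho\le\nu-1$, so $2t<\nu^2/4$ implies $\rho<\nu/3$.

We claim that $\rho+\frac\nu{2\rho}\le\frac{2\nu}5+1$. If $\rho\le\frac{11}8$, this holds because $t\ge\nu$ gives $\frac\nu{2\rho}\le\frac15(2\nu-\rho-\frac12)$. If $\frac{11}8\le\rho\le\frac\nu3$, it holds by convexity, since it is true at both endpoints for $\nu\ge12$. Thus (\ref{eq-rho}) yields
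\begin{equation}\label{eq-low}
\varphi+\mu\ge\tfrac35\nu-\tfrac32.
\end{equation}

Put $\sigma=\frac{k-1}{u+1}$, so that $f(K_k)=k\sigma$ and $f(K_{k+1})=k\sigma+\gamma$. By (\ref{eq-delta}), we have $\varphi=f(K_{k+1})-\delta\le k\sigma+\beta\gamma$. Combining this with (\ref{eq-nu}), (\ref{eq-mu}) and (\ref{eq-low}), we get
\[ L(\beta):=\frac k5-k\sigma-\beta-\beta\gamma+\frac{3k}{10}(1+\beta)\gamma\le0. \]
However, $\gamma=\frac ku(2+\sigma)>\frac k{k-1}\sigma(2+\sigma)$ and $k\ge5$. Therefore
\[ L(0)>\frac k{10}(3\sigma^2-4\sigma+2)>0,\qquad L(1)>\frac{k-5}5+\frac{k(k-5)}{5(k-1)}\sigma\ge0. \]
As $L$ is linear and $0\le\beta<1$, this is a contradiction.

\medskip
{\bf Case 2.} $t\le\nu-1$.

Now the star $K_{1,t}$ fits on $\nu$ vertices, so $f(K_{1,t})\le\varphi\le\frac{2t}{x+1-\kappa}$. This simplifies to
\begin{equation}\label{eq-Bell}
x\le\frac{(\kappa-1)^2}{\kappa-3}=\kappa+1+\frac4{\kappa-3}.
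\end{equation}
For $b=0$, this is the value behind Bell's theorem \cite{Bell}; see \cite{Dam}.

\medskip
{\bf Subcase 2.1.} $k\ge5$. If $k\ge6$, then (\ref{eq-Bell}) gives $u\le2+\frac4{k-2}\le3$. If $k=5$, put $\tau=\kappa-5\in[0,1)$. Then $2b=\tau(9+\tau)$, and
\[ u\le3+\frac{\tau^2}{2+\tau}\le3+\frac\tau3\le3+\frac b{13}. \]
In both cases $u(u-1)\le6+b$, contrary to (\ref{eq-u}).

\medskip
{\bf Subcase 2.2.} $t\in\{4,5,7,8,9\}$. Lemma \ref{lem-rec} gives the values of $\varphi$ below. For $x>k$, the difference $f(K_{1,t})-\varphi$ has the sign of the polynomial $Q_t$, and $Q_t(x)\le0$ gives the last column.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{cccc}
\toprule
$t$ & $\varphi$ & $Q_t(x)$ & bound\\
\midrule
$4$ & $\frac{8x^2+10x-4}{x^3-x^2-3x+1}$ & $x^3-4x^2-6x+2$ & $x<5.5$\\
$5$ & $\frac{10x+16}{x^2-x-4}$ & $x^2-5x-10$ & $x<6.6$\\
$7$ & $\frac{14x^2+16x-10}{x^3-2x^2-4x+2}$ & $2x^3-10x^2-14x+7$ & $x<7$\\
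$8$ & $\frac{16x^2+22x-10}{x^3-2x^2-5x+2}$ & $9x^3-43x^2-76x+32$ & $x<7$\\
$9$ & $\frac{18x+30}{x^2-2x-6}$ & $4x^2-21x-45$ & $x<7$\\
\bottomrule
\end{tabular}
\end{center}
For $t\ne5$, these bounds contradict (\ref{eq-u}). For $t=5$, we have $u<3.6$ and $\gamma>2$, so $\nu\ge12$ by (\ref{eq-nu}). We may thus take $H'=K_5\cup(\nu-10)K_1$ and $\Delta=5$. Then
\[ \delta=\frac{20}{x-4}-\frac{10x+16}{x^2-x-4}. \]
This decreases in $x$, being a power series in $1/x$ with nonnegative coefficients, and it exceeds $5$ at $x=6.6$. So $\delta>\Delta$, contrary to (\ref{eq-grow}).

\medskip
{\bf Subcase 2.3.} $t=6$. Here $H=K_4\cup(\nu-4)K_1$, $\nu\ge10$, and $x\le9$ by (\ref{eq-Bell}). Let $5\le j\le8$ and $\Delta=\binom j2-6=\frac12(j-4)(j+3)$. If $\nu\ge j+\Delta$, we may take $H'=K_j\cup(\nu-j-\Delta)K_1$. Put
\[ P=\frac M{x-3},\qquad P'=\frac M{x+1-j},\qquad Y_j=\eps PP'\ge\frac{15}{10-j}, \]
where we used that $Y_j$ decreases in $x$. Then $T_1=P+\nu-4$, $T_2=P'+\nu-j-\Delta$ and $\delta=(j-4)(Y_j-1)$. Hence
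\[ \frac{M\delta}\Delta=P+P'+\Bigl(\frac{j+3}2+\frac{(j-4)^2-1}{2(j+3)}\Bigr)Y_j,\qquad \eps T_1T_2\ge Y_j+\frac{\nu-4}{10-j}. \]
So (\ref{eq-grow}) implies
\[ 2\nu-4-j-\Delta\ge\frac{15(j+5)}{2(10-j)}+\frac{\nu-4}{10-j}. \]
For $j=5,6,7,8$, the values of $j+\Delta$ are $9,15,22,30$. Taking $j=5,6,7$ in turn, we obtain $\nu\ge16$, then $\nu\ge23$, and then $\nu\ge33$. Thus $j=8$ is allowed, and it gives $\delta\ge26>22=\Delta$, contrary to (\ref{eq-grow}).
\end{proof}

We can now complete the induction. By Lemma \ref{lem-peel}, $G=H\cup K_1$ or $G=K_1\vee H$, where $H$ is extremal and therefore listed. If $G=H\cup K_1$, then Claim 1 or Claim 2 applies. If $G=K_1\vee H$ and $H=S^*_{\nu,t}$, then $G=S^*_{n,m}$. The two remaining possibilities are covered by Claims 3 and 4. Hence $G$ is listed.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
Let $H'\in\mathcal G(n,m)$ and $\lambda=\lambda(F\vee H')$. Since the join is connected, $\lambda>\max\{\lambda(F),\lambda(H')\}$. Let $s_1$ and $s_2$ be the sums of the Perron entries on $F$ and on $H'$. The eigenvalue equation gives $\lambda s_1=s_2W_\lambda(F)$ and $\lambda s_2=s_1W_\lambda(H')$. Thus $W_\lambda(F)W_\lambda(H')=\lambda^2$.

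Put $x=\lambda(F\vee H)\ge\lambda$. Then $x$ is admissible for $(n,m)$, and
\[ W_x(F)W_x(H')\le\lambda^2\le x^2=W_x(F)W_x(H). \]
So $H$ maximizes $W_x$ over $\mathcal G(n,m)$, and Theorem \ref{thm-main} applies.
\end{proof}

\section{Concluding remarks}\label{sec-con}

Theorem \ref{thm-main} determines the networks with the largest total activity in the game of \cite{BCZ}. The total payoff in that game is proportional to $\|\bm y(G)\|^2$. Its maximizers are again threshold graphs \cite{BBD}, but Lemma \ref{lem-rec} does not apply to it directly.

\begin{problem}
Is the maximum of $\|\bm y(G)\|^2$ over $\mathcal G(n,m)$ always attained by $C_{n,m}$, $B_{n,m}$ or $S^*_{n,m}$?
\end{problem}

Corollary \ref{cor} reduces the best graph inside each part of a Tur\'an graph to three possibilities, once the number of edges in that part is known. It does not say how the added edges should be shared among the parts.

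\begin{problem}
For all $n$, $r$ and $q$, determine how $q$ added edges should be distributed among the parts of the $r$-partite Tur\'an graph on $n$ vertices to maximize the spectral radius.
\end{problem}

\frenchspacing
\end{document}
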